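\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Solvability and multiplicity for Serrin's swirling vortex, and the critical Reynolds number in Goldshtik's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serrin's swirling vortex is a $(-1)$-homogeneous stationary Navier-Stokes flow driven by a line vortex which stands on a no-slip plane. It depends on a Reynolds number $2k$ and a pressure parameter $P$. We prove that for $P\ge 1$ it exists if and only if $Pk^2$ is below the first eigenvalue of an explicit linear problem. This identifies the critical Reynolds number in Goldshtik's paradox. We describe the whole region of existence, prove uniqueness for $P\le 0$, and find parameters with at least three solutions. For $0<P<1$ and small viscosity there are exactly two solutions. One of them keeps two cells as the viscosity tends to zero, which disproves a conjecture of Katsaounis, Mousikou and Tzavaras.
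\end{abstract}

\section{Introduction}

The subject of this paper is the interaction of a line vortex with a rigid plane, as described by the stationary Navier-Stokes equations
\begin{equation}\label{NS}
 -\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0
\end{equation}
in the half space $\{x_3>0\}$ with the $x_3$-axis removed. Let $(r,\theta,\phi)$ be spherical coordinates, with $\theta$ measured from the axis. Given $\nu,\gamma>0$ and $P\in\mathbb R$, \emph{Serrin's problem} asks for an axisymmetric solution of (\ref{NS}), with $u$ homogeneous of degree $-1$ and $p$ of degree $-2$, which is smooth for $0<\theta\le\pi/2$ and satisfies, on the unit sphere,
\begin{equation}\label{BC}
\begin{split}
 &u=0,\quad p=-\tfrac12P\gamma^2\quad\text{at }\theta=\pi/2,\\
 &u_\theta\sin\theta\to0,\quad u_\phi\sin\theta\to\gamma\quad\text{as }\theta\to0.
\end{split}
\end{equation}
Thus the axis carries the circulation $2\pi\gamma$, and it neither emits nor absorbs fluid. The problem depends only on $P$ and
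\[
 k:=\frac{\gamma}{2\nu},
\]
which is half the Reynolds number.

Goldshtik \cite{G} studied the case $P=1$, in which $u_r$ stays bounded near the axis. He found that solutions exist at small Reynolds numbers but not at large ones, a fact now known as Goldshtik's paradox. Serrin \cite{S} introduced the parameter $P$ and proposed these flows as a model of tornadoes. He showed that they are of three types: ascending along the axis, descending along the axis, or two-celled. He also proved existence when $Pk^2$ is below a fixed constant, and for all $k$ when $P$ is small. The loss of existence and the occurrence of multiple solutions in conical swirling flows have since been explored by computation and formal asymptotics, see \cite{GS}, \cite{So} and the survey \cite{SH}. In particular, computations place Goldshtik's critical Reynolds number near $5.53$. Related problems are treated in \cite{BDSS} and \cite{WXZ}.

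Katsaounis, Mousikou and Tzavaras \cite{KMT} studied the limit $\nu\to0$. They showed that the corresponding Euler problem has no solution with a slip discontinuity, and their computations produced two-celled solutions only at finite viscosity. They conjectured that two-celled solutions cannot persist as $\nu\to0$. To our knowledge, neither the region of existence nor the number of solutions of Serrin's problem has been determined rigorously.

Put $x=\cos\theta$ and
\[
 W(x):=\frac{x}{(1-x)(1+x)^2}.
\]
Let $\lambda^2$, with $\lambda>0$, be the first eigenvalue and $v$ the first eigenfunction of
\begin{equation}\label{eig}
 v''+\lambda^2Wv=0\ \text{ in }(0,1),\qquad v(0)=1,\quad v'(0)=v(1)=0.
\end{equation}
Numerically $2\lambda\approx5.53$, but we do not use this value. Our first result gives the exact threshold in Goldshtik's paradox.

\begin{thm}\label{thm1}
Let $P\ge1$. Then Serrin's problem has a solution if and only if $Pk^2<\lambda^2$. In particular, Goldshtik's problem is solvable if and only if $\gamma/\nu<2\lambda$.
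\end{thm}

The new part is the nonexistence, since existence in this range goes back to the method of \cite{S}. For $P<1$ the same criterion is no longer valid.

\begin{thm}\label{thm2}
There are a number $k_0>\lambda$ and a continuous function $P_*$ on $(0,\infty)$ with the following properties.

(i) If $k<k_0$, then $P_*(k)=\lambda^2/k^2$, and a solution exists if and only if $P<P_*(k)$.

(ii) If $k\ge k_0$, then a solution exists if and only if $P\le P_*(k)$. The function $k^2P_*(k)$ is strictly increasing on $[k_0,\infty)$.

(iii) There is a constant $C$ such that $C^{-1}k^{-1/2}\le1-P_*(k)\le Ck^{-1/2}$ for large $k$.
\end{thm}

It follows that if $P$ is slightly less than $1$, then solutions disappear as the Reynolds number grows, and later reappear.

We turn to the number of solutions. Define $k_c>0$ by
\begin{equation}\label{kc}
 \frac1{k_c^2}=\frac1{2v'(1)^2}\int_0^1\frac{xv^2}{(1-x^2)^2}\,dx.
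\end{equation}

\begin{thm}\label{thm3}
(i) If $P\le0$, the solution is unique for every $k$. There are constants $0<k_1<k_2$ such that it is also unique if $k\le k_1$, or if $k\ge k_2$ and $Pk^2\le\lambda^2$.

(ii) If $k>k_0$ and $\lambda^2/k^2<P<P_*(k)$, there are at least two solutions.

(iii) We have $k_0<k_c$. For each $k\in[k_0,k_c)$ there is $\epsilon>0$ such that at least three solutions exist when $\lambda^2-\epsilon<Pk^2<\lambda^2$.
\end{thm}

At small viscosity we can count the solutions exactly. On the unit sphere write
\[
 U(x):=u_\theta\sin\theta,\qquad \gamma\,\Om(x):=u_\phi\sin\theta,
\]
so that $u_r=U'$, where the prime denotes $d/dx$.

\begin{thm}\label{thm4}
Fix $\gamma>0$ and $0<P<1$. For all large $k$, Serrin's problem has exactly two solutions. They behave as follows when $k\to\infty$.

(i) The first has one cell: $U>0$ in $(0,1)$. Locally uniformly in $(0,1)$,
\[
 \Om\to1,\qquad U\to\gamma\sqrt{(1-P)x(1-x)}.
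\]

(ii) The second has two cells: $U<0$ in $(0,x_k)$ and $U>0$ in $(x_k,1)$, where
\[
 x_k\to x_0:=\frac{1-P}{1+P}.
\]
Locally uniformly in $(0,x_0)$ we have $\Om\to0$ and $U\to-\gamma\sqrt P\,x$. Locally uniformly in $(x_0,1)$,
\[
 \Om\to1,\qquad U\to\gamma\Big((1-P)x(1-x)-\frac{(1-P)^2}{4P}(1-x)^2\Big)^{1/2}.
\]
The cells are joined by a transition layer. With $\alpha=(1-P^2)/(4\sqrt P)$,
\begin{equation}\label{layer}
 \Om(x_k+\xi/k)\to\tfrac12(1+\tanh\alpha\xi),\qquad U(x_k+\xi/k)\to\gamma\sqrt P\,x_0\tanh\alpha\xi,
\end{equation}
locally uniformly in $\xi\in\mathbb R$.
\end{thm}

\begin{rmk}
Part (ii) disproves the conjecture of \cite{KMT}, and every cone $\{\theta=\theta_0\}$ with $0<\theta_0<\pi/2$ occurs as the limiting interface. There is no conflict with their theorem on slip discontinuities. In our limit $U$ itself jumps, because both cells feed a conical jet in which $u_r$ concentrates to a measure.
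\end{rmk}

\begin{rmk}
We do not determine the exact number of solutions for all $(k,P)$. In particular, uniqueness for $P\ge1$ is proved only when $k\le k_1$.
\end{rmk}

Table \ref{tab} collects the results.

\begin{table}[ht]
\centering
\caption{Number of solutions of Serrin's problem}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Parameters & Number of solutions\\ \hline\hline
$P\le0$ & exactly one\\ \hline
$Pk^2<\lambda^2$ & at least one; exactly one if $k\le k_1$ or $k\ge k_2$\\ \hline
$k_0\le k<k_c$, $Pk^2$ just below $\lambda^2$ & at least three\\ \hline
$\lambda^2/k^2<P<P_*(k)$ & at least two\\ \hline
$0<P<1$ fixed, $k$ large & exactly two\\ \hline
$P>P_*(k)$; or $P\ge1$ and $Pk^2\ge\lambda^2$ & none\\ \hline
\end{tabular}
\end{table}

We regard Serrin's integral formulation as a fixed point problem for an order preserving map. Multiplicity is obtained from the fixed point index, in the manner of Amann \cite{A}. For the layer we use two techniques which Li, Li and Yan \cite{LLY} applied to flows without swirl: showing that the solution of the Riccati equation changes sign at most once, and rescaling about its zero to get a $\tanh$ profile. Here the right hand side of that equation depends on the unknown swirl, and this dependence selects the position of the layer.

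The paper is arranged as follows. Section \ref{sec2} sets up the fixed point problem. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{thm2} (i), (ii) and Theorem \ref{thm3} (ii), (iii). Theorem \ref{thm3} (i) is proved in Section \ref{sec5}, and Theorem \ref{thm2} (iii) and Theorem \ref{thm4} in Section \ref{sec6}. An elementary polynomial inequality is left to the appendix.

\section{Preliminary}\label{sec2}

Throughout the paper
\[
 s:=1-x,\qquad \rho:=1-x^2,\qquad B:=Pk^2,
\]
so that $W=xs/\rho^2$. We use $(k,B)$ as parameters and allow $k=0$. The letters $c$ and $C$ denote positive constants which may change from line to line.

For $q\in L^\infty(0,1)$ let $w=w[q]$ solve
\[
 w''=qWw,\qquad w(0)=1,\quad w'(0)=0.
\]

\begin{lem}\label{lemode}
(i) The map $q\mapsto w[q]$ is smooth from $L^\infty$ to $C[0,1]$, and it is continuous under bounded a.e.\ convergence. We have $|w'|\le C(1+|\log s|)$. If $w(1)=0$, then $w\in C^1[0,1]$ and $w'(1)\ne0$.

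(ii) Let $w_i''=V_iw_i$ on $[0,b)$ with $w_i(0)=1$, $w_i'(0)=0$. Suppose $V_1\le V_2$ and $\inf w_1>0$. Then $w_2/w_1$ is nondecreasing, and
\[
 \frac{\int_0^xw_1^{-2}}{\int_0^bw_1^{-2}}\le\frac{\int_0^xw_2^{-2}}{\int_0^bw_2^{-2}},\qquad 0\le x\le b.
\]
\end{lem}
\begin{proof}
(i) The Volterra equation $w(x)=1+\int_0^x(x-y)qWw\,dy$ has a bounded kernel. This gives the dependence on $q$, and the bound on $w'$ follows. If $w(1)=0$, then $w''$ is integrable. If also $w'(1)=0$, then the bounded function $w/s$ solves a homogeneous Volterra equation with bounded kernel starting from $x=1$. Hence $w\equiv0$, which is false.

(ii) While $w_2>0$ we have $(w_2'w_1-w_2w_1')'=(V_2-V_1)w_1w_2\ge0$. Hence $w_2/w_1$ is nondecreasing and $w_2$ never vanishes. The inequality holds because $w_2^{-2}/w_1^{-2}$ is nonincreasing.
\end{proof}

Define
\[
 \cU:=\{q\in L^\infty\mid w[q]>0\text{ on }[0,1]\},\qquad
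 \Theta(q)(x):=\frac{\int_0^xw[q]^{-2}}{\int_0^1w[q]^{-2}}\quad(q\in\cU).
\]
The set $\cU$ is open. If $q_1\in\cU$ and $q_1\le q_2$, then $q_2\in\cU$ and $\Theta(q_1)\le\Theta(q_2)$. A constant $-B$ belongs to $\cU$ if and only if $B<\lambda^2$.

Next consider the operator
\[
 \cL F:=F-xF'-\tfrac12\rho F''.
\]
It annihilates $x$ and $s^2$, and $\cL(xs)=1$. For bounded $\psi$, the only solution of $\cL F=\psi$ with $F(0)=F(1)=0$ is $K\psi=\int_0^1K(\cdot,t)\psi(t)\,dt$, where
\[
 K(x,t)=\frac{2t(1-x)^2}{(1-t^2)^2}\quad(t\le x),\qquad K(x,t)=\frac{2x}{(1+t)^2}\quad(t\ge x).
\]
We note that
\begin{equation}\label{Kbd}
 K(x,t)\ge\tfrac12txs^2,\qquad
 K_0(x,t):=\frac{2x}{(1+t)^2}-K(x,t)=\frac{2(x-t)_+(1-xt)}{(1-t^2)^2}\in[0,2].
\end{equation}
Put
\[
 g[\Om]:=\frac{K(\Om^2)}{xs},\qquad Q[\Om]:=g[\Om](0)=\int_0^1\frac{2\Om^2}{(1+t)^2}\,dt.
\]
Since $K1=xs$, each value of $g[\Om]$ is an average of $\Om^2$. If $\Om$ is the indicator function of $(t,1)$, then
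\begin{equation}\label{step}
 g[\Om]=\frac{1-t}{(1+t)s}\quad(x\le t),\qquad g[\Om]=1-\frac{st^2}{x(1-t^2)}\quad(x\ge t).
\end{equation}
By superposition, $g[\Om]$ is strictly increasing whenever $\Om$ is nonnegative, nondecreasing and not constant on $(0,1)$.

The following lemma restates Serrin's reduction \cite{S}.

\begin{lem}\label{lemred}
Solutions of Serrin's problem correspond one to one to fixed points in $C[0,1]$ of
\[
 T(\Om)=T_{k,B}(\Om):=\Theta(q),\qquad q:=k^2g[\Om]-B,
\]
where $T$ is defined on the open set of those $\Om$ for which $q\in\cU$. The correspondence is given by $U=2\nu\rho w'/w$ with $w=w[q]$.
\end{lem}
\begin{proof}
Define $G$ by $\frac12\gamma^2G=\nu\rho U'+2\nu xU+\frac12U^2$. For homogeneous axisymmetric fields, (\ref{NS}) is equivalent to
\[
 u_r=U',\qquad \nu\rho\Om''+U\Om'=0,\qquad \rho G'''=-4\Om\Om',
\]
together with $2p=-\frac12\gamma^2G''+2\nu U'-(U^2+\gamma^2\Om^2)/\rho$, see \cite{S} or \cite[Section 2.1]{LY}. Write $U=2\nu\rho w'/w$ with $w(0)=1$. Then
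\[
 w''=k^2\rho^{-2}Gw,\qquad (w^2\Om')'=0.
\]
The conditions at $x=0$ read $w'(0)=\Om(0)=G(0)=0$ and $G''(0)=2P$. Since $(\cL G)'=-\frac12\rho G'''$, we get $\cL G=\Om^2-P$. The function $\Om$ increases from $0$ to $1$, so $G=K(\Om^2-P)+c_1x$ for a constant $c_1$.

If $c_1\ne0$, then $U\to0$ would force $\rho U'$ to have a nonzero limit at $x=1$, which is absurd. So $c_1=0$ and $w=w[q]$. By Lemma \ref{lemode}, $U\to0$ if $w(1)>0$, and $U\to-4\nu$ if $w(1)=0$. Hence $q\in\cU$ and $\Om=\Theta(q)$. All these steps can be reversed.
\end{proof}

From now on a \emph{solution} is a fixed point of $T$.

\begin{lem}\label{lemcpt}
Let $\Om_n$ be solutions for $(k_n,B_n)\to(k,B)$. After passing to a subsequence, either $\Om_n$ converges uniformly to a solution for $(k,B)$, or $B=\lambda^2$ and $\Om_n\to0$ pointwise on $[0,1)$.
\end{lem}
\begin{proof}
By Helly's theorem we may assume $\Om_n\to\Om$ pointwise. Then $q_n\to q=k^2g[\Om]-B$ boundedly, and $w[q_n]\to w[q]\ge0$ uniformly. The limit has no double zero, so it is positive on $[0,1)$. If $w[q](1)>0$, we have the first alternative. Otherwise $\int_0^1w[q_n]^{-2}\to\infty$. Then $\Om=0$ on $[0,1)$, so $q=-B$ and $B=\lambda^2$.
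\end{proof}

The map $T$ is smooth, and it sends small balls to bounded subsets of $C^1[0,1]$. For $B\ne\lambda^2$ its fixed point set is compact, so its total fixed point index $i(k,B)$ is defined \cite{GD}. We claim that
\begin{equation}\label{index}
 i(k,B)=1\ \text{ if }B<\lambda^2,\qquad i(k,B)=0\ \text{ if }B>\lambda^2.
\end{equation}
By Lemma \ref{lemcpt}, $i$ is constant in each of the two regions. For $k=0$ and $B<\lambda^2$ the map $T$ is constant. For $B\ge\lambda^2+k^2$ there is no solution, since we would have $q\le-\lambda^2$. This proves (\ref{index}). In particular a solution exists whenever $B<\lambda^2$.

\begin{lem}\label{lemsub}
Let $\Om_0\in C[0,1]$ with $0\le\Om_0\le1$.

(i) If $T_{k,B'}(\Om_0)\ge\Om_0$, then there is a solution for $(k,B')$. Moreover, for $B<B'$ and small $\delta>0$, the map $T_{k,B}$ has index $1$ on $\{\Om_0-\delta<\Om<1+\delta\}$.

(ii) If $T_{k,B'}(\Om_0)\le\Om_0$ and $B'<B<\lambda^2$, then for small $\delta>0$ the map $T_{k,B}$ has index $1$ on $\{-\delta<\Om<\Om_0+\delta\}$.
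\end{lem}
\begin{proof}
(i) By Lemma \ref{lemode}, $T_{k,B'}$ maps $\{\Om_0\le\Om\le1\}$ compactly into itself, so Schauder's theorem gives a solution. On the closure of the stated open set we have $\Om^2\ge\Om_0^2-2\delta$. If $2k^2\delta\le B'-B$, then $T_{k,B}$ maps this closure compactly into $\{\Om_0\le\Om\le1\}$. As the open set is convex, the index is $1$.

(ii) Argue in the same way, using $0\le\Om^2\le\Om_0^2+3\delta$ and $-B\in\cU$.
\end{proof}

Finally we compute the derivative of $\Theta$. Let $\Om=\Theta(q)$. A variation $\dot q$ changes $w'/w$ by $w^{-2}\int_0^x\dot qWw^2$. It therefore changes $\log w(x)$ by
\[
 \int_0^x\dot qW(y)\,\frac{\Om(x)-\Om(y)}{\Om'(y)}\,dy.
\]
Hence, with $a=\Om(x)$ and $b=\Om(y)$,
\begin{equation}\label{der}
 D\Theta(q)\dot q\,(x)=\int_0^1\cG(x,y)\,\dot qW\,dy,\qquad
 \cG(x,y)=\frac{a(1-b)^2-(a-b)_+^2}{\Om'(y)}.
\end{equation}
For $a\ge b$ the numerator equals $(1-a)(a-b^2)$. It follows that
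\begin{equation}\label{Gbd}
\begin{split}
 &0\le\Om'(y)\cG(x,y)\le\min\{a(1-b)^2,\ 2a(1-a)^{1/2}(1-b)^{3/2}\},\\
 &\Om'(y)\cG(x,y)\ge a(1-a)(1-b)\quad\text{for }y\le x.
\end{split}
\end{equation}
Define
\begin{equation}\label{Phi}
 \Phi(x):=k^2\int_0^1\cG(x,y)\frac{y}{\rho(y)^2}\,dy,\qquad
 \ell(\varphi):=\int_0^1\frac{4\Om\varphi}{(1+t)^2}\,dt.
\end{equation}
By (\ref{Kbd}), the derivative of $T$ at a solution is
\begin{equation}\label{lin}
 L\varphi=2k^2\int_0^1\cG(\cdot,y)\frac{K(\Om\varphi)(y)}{\rho(y)^2}\,dy=\ell(\varphi)\Phi-S\varphi,
\end{equation}
where $S$ is defined like $L$ with $K_0$ in place of $K$. Both $L$ and $S$ are compact on $C[0,1]$.

\section{$P\ge1$}\label{sec3}

We construct a family of strict supersolutions which shrinks to zero. Only the following information on $v$ is needed.

\begin{lem}\label{lemv}
Let $j:=v'/v+1/s$. Then $6<\lambda^2<8$, the ratio $v/(1-x^3)$ is nonincreasing, and
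\[
 \frac34<\frac{\lambda^2}8\le j\le\frac{1+2x}{1+x+x^2}\le\frac65.
\]
\end{lem}
\begin{proof}
Let $Z=v'\tilde v-v\tilde v'$. For $\tilde v=1-x^3$ we have $Z(0)=Z(1)=0$ and
\[
 Z'=v\tilde vW\Big(\frac{6(1+x)^2}{1+x+x^2}-\lambda^2\Big).
\]
The fraction increases from $6$ to $8$, and $Z'$ must change sign. So $6<\lambda^2<8$ and $Z\le0$. This gives the monotonicity of the ratio and the upper bound for $j$.

For $\tilde v=se^{j_0x}$ with $j_0=\lambda^2/8$, we have $Z(0)=1-j_0>0$, $Z(1)=0$ and
\[
 Z'=v\tilde v\,j_0\Big(\frac{2s}{(1+x)^2}-j_0\Big).
\]
Thus $Z$ first increases and then decreases. So $Z\ge0$, that is, $j\ge j_0$.
\end{proof}

For $\kappa\ge0$ put
\[
 \sigma:=\kappa v,\qquad \eta=\eta_\kappa:=\frac1{1+\sigma},\qquad \psi_\kappa:=\cL(xs\eta).
\]
By (\ref{eig}), $w[-\lambda^2(1-\eta)]$ is a multiple of $1+\sigma$. Hence
\[
 \hat\Om_\kappa:=\Theta\big(-\lambda^2(1-\eta)\big)=\int_0^x\eta^2\Big/\int_0^1\eta^2.
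\]

\begin{lem}\label{lempsi}
The function $\psi_\kappa$ is bounded, and $\psi_\kappa\ge\eta^3\big(1+(1+2x^3)\sigma+\frac59s\sigma^2\big)$.
\end{lem}
\begin{proof}
Let $X=x+x^2$, $\zeta=1-sj$ and $\tau=\sigma\eta$. We have
\[
 \psi_\kappa=\eta+(X-1)s\eta'-\tfrac12Xs^2\eta'',\qquad
 s\eta'=\eta\tau\zeta,\qquad s^2\eta''=2\eta\tau^2\zeta^2+\lambda^2s^2W\eta\tau.
\]
Therefore $\psi_\kappa=\eta^3\big(1+(1+\beta)\sigma+\delta\sigma^2\big)$, where
\[
 \beta=1+(X-1)\zeta-\frac{\lambda^2x^2s}{2(1+x)},\qquad
 \delta=(1-\zeta)(1+X\zeta)-\frac{\lambda^2x^2s}{2(1+x)}.
\]
Both are bounded. Since $\lambda^2<8$,
\[
 \frac{\beta-2x^3}{s}\ge\frac{x(1-x+2x^2)}{1+x}-(X-1)j.
\]
The right hand side is nonnegative if $X\le1$. If $X>1$, then by Lemma \ref{lemv} it is at least
\[
 \frac{s(1+4x+2x^2-x^3-2x^4)}{(1+x)(1+x+x^2)}\ge0.
\]
So $\beta\ge2x^3$. Since $\lambda^2\le8j$,
\[
 \frac\delta s\ge j\Big(1+\frac{xs^2}{1+x}-jx\rho\Big).
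\]
This is concave in $j$, so it suffices to check $j=3/4$ and $j=6/5$. On $[0,1]$ we have $xs(1+5x)<1$, the maximum being $0.967\ldots$, and $x\rho<2/5$. The two values are thus at least
\[
 \tfrac34\big(1-\tfrac14xs(1+5x)\big)\ge\tfrac9{16}\qquad\text{and}\qquad \tfrac65\cdot\tfrac{13}{25}.
\]
Both exceed $5/9$.
\end{proof}

\begin{lem}\label{lemhat}
For $0<x<1$,
\[
 \frac1{\hat\Om_\kappa}\ge\frac{1-s(1-6s)_+}{x}+\frac{2\sigma}{3x(2-x^3)}.
\]
\end{lem}
\begin{proof}
Fix $x$, and let $\sigma,\eta$ denote the values at $x$. Put $m=1-x^3$ and
\[
 \tilde\eta(t):=\frac1{1+\tilde\kappa(1-t^3)},\qquad \tilde\kappa:=\frac\sigma m,\qquad \mu:=\tilde\eta(0).
\]
By Lemma \ref{lemv}, $\eta_\kappa\le\tilde\eta$ on $[0,x]$ and $\eta_\kappa\ge\tilde\eta$ on $[x,1]$. Since $3(1+\tilde\kappa)\tilde\eta^2=(t\tilde\eta)'+2\tilde\eta$, we obtain
\[
 \frac1{\hat\Om_\kappa(x)}\ge\frac{\int_0^1\tilde\eta^2}{\int_0^x\tilde\eta^2}=\frac{1+2I_1+2I_2}{x\eta+2I_1},\qquad
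 I_1=\int_0^x\tilde\eta,\quad I_2=\int_x^1\tilde\eta.
\]
The last fraction decreases in $I_1$. The function $\tilde\eta$ is convex in $t^3$ and in $t$, and $\tilde\eta'(x)=3\tilde\kappa x^2\eta^2\ge3(\eta-\mu)/x$. Hence
\[
 2I_1\le\tfrac12x(3\mu+\eta),\qquad 2I_2\ge2s\eta+3s^2(\eta-\mu).
\]
With these values the denominator becomes $\frac32x(\mu+\eta)$. Using $\sigma\mu=m(1-\mu)$ and $\sigma\eta=1-\eta$, the numerator becomes
\[
 (\mu+\eta)\Big(\frac32+\frac\sigma{1+m}\Big)+(\eta-\mu)\Big(\frac{3s}2+3s^2-\frac m{1+m}\Big).
\]
As $m\le3s$, the last bracket is at least
\[
 \frac{3s(6s-1)(1+s)}{2(1+3s)}\ge-\frac32s(1-6s)_+.
\]
The lemma follows from $0\le\eta-\mu\le\eta+\mu$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}}: Existence for $B<\lambda^2$ follows from (\ref{index}). Suppose that $\Om$ is a solution with $P\ge1$ and $B\ge\lambda^2$, and let $g=g[\Om]$. Since $B\ge k^2$ and $0\le g\le1$,
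\[
 q=k^2g-B\le-\lambda^2(1-g).
\]
We have $g\le1=\eta_0$ and $g(0)>0$. So there is a largest $\kappa\ge0$ such that $g\le\eta_\kappa$ on $(0,1)$. Then $\Om=\Theta(q)\le\hat\Om_\kappa$.

Lemmas \ref{lempsi}, \ref{lemhat} and \ref{lemapp} give $\hat\Om_\kappa^2<\psi_\kappa$ on $(0,1)$. By (\ref{Kbd}),
\[
 \eta_\kappa-g=\frac{K(\psi_\kappa-\Om^2)}{xs}\ge cs.
\]
On the other hand $|\partial_\kappa\eta_\kappa|\le v\le3s$. Hence $g\le\eta_{\kappa+c/3}$, which contradicts the choice of $\kappa$. \qed

\section{$Pk^2$ near $\lambda^2$ and beyond}\label{sec4}

We now study the second alternative of Lemma \ref{lemcpt}. Introduce
\[
 z:=\int_0^xv^{-2}\in[0,\infty),\qquad \Om_\epsilon:=\frac{\epsilon z}{1+\epsilon z}.
\]
The product $vz$ is bounded. If $q=d-\lambda^2$ and $w[q]=v\,h(z)$, then
\begin{equation}\label{heq}
 h_{zz}=dWv^4h,\quad h(0)=1,\quad h_z(0)=0,\qquad \Theta(q)=\int_0^zh^{-2}\Big/\int_0^\infty h^{-2}.
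\end{equation}

\begin{lem}\label{lemM}
Let $0\le d\in L^\infty$, and put $M=\int_0^1dWv^2\,dx$ and $M_1=\int_0^1dWv^2z\,dx$. If $M>0$ and $M_1<1$, then $d-\lambda^2\in\cU$ and
\[
 \Om_{\epsilon_-}\le\Theta(d-\lambda^2)\le\Om_{\epsilon_+},\qquad \epsilon_-=(1-M_1)^2M,\quad \epsilon_+=(1-M_1)^{-3}M.
\]
Moreover $M+M_1\le C\|d\|_{L^1}$.
\end{lem}
\begin{proof}
Let $\mu$ be the measure with density $dWv^4$ in the variable $z$. It has mass $M$ and first moment $M_1$. The function $h$ is convex, and its slope at infinity $\sigma=\int h\,d\mu$ is finite because $w$ is bounded. From $1\le h\le1+\sigma z$ we get $M\le\sigma\le M/(1-M_1)$. Also
\[
 h(z)=1+\sigma z-\int\min(z,z')h(z')\,d\mu(z')\ge(1-M_1)(1+\sigma z),
\]
since $\min(z,z')(1+\sigma z')\le z'(1+\sigma z)$. Thus $w(1)>0$. By (\ref{heq}), $\Theta/(1-\Theta)$ lies between $(1-M_1)^2\sigma z$ and $(1-M_1)^{-2}\sigma z$, which gives the two bounds. The last claim holds because $Wv^2(1+z)$ is bounded.
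\end{proof}

\begin{lem}\label{lemlog}
There is $c_0>0$ such that, for $d=k^2g[\Om_\epsilon]$ and uniformly in $0<k\le k_c$,
\[
 \epsilon_\pm=\frac{k^2}{k_c^2}\,\epsilon\,\big(1+c_0\epsilon\log^2\epsilon+O(\epsilon|\log\epsilon|)\big)\qquad\text{as }\epsilon\to0.
\]
\end{lem}
\begin{proof}
We have $\int_0^1K(x,t)(xs)^{-1}dx\le C(1+|\log(1-t)|)$ and $\Om_\epsilon\le C\epsilon/(\epsilon+s)$. Hence $M_1=O(\epsilon|\log\epsilon|)$.

Next, $M=k^2\int_0^1\Om_\epsilon^2\,m\,dt$, where
\[
 m(t)=\frac2{(1+t)^2}\int_0^t\frac{xv^2}{\rho^2}\,dx+\frac{2t}{(1-t^2)^2}\int_t^1\frac{v^2}{(1+x)^2}\,dx=m(1)+O(1-t).
\]
Let $v_1=-v'(1)$, so that $m(1)=v_1^2/k_c^2$ by (\ref{kc}). From (\ref{eig}), as $s\to0$,
\[
 v=v_1s\Big(1-\frac{\lambda^2}8s+O(s^2)\Big),\qquad v_1^2z=\frac1s+\frac{\lambda^2}4\log\frac1s+O(1).
\]
With $c_0=\lambda^2/(4v_1^2)$ it follows that
\[
 m\,(vz)^2=k_c^{-2}\Big(1+2c_0\frac{\log z}z+O\Big(\frac1z\Big)\Big)\qquad\text{as }z\to\infty.
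\]
Therefore
\[
 M=k^2\epsilon^2\int_0^\infty\frac{m\,(vz)^2}{(1+\epsilon z)^2}\,dz
 =\frac{k^2}{k_c^2}\,\epsilon\,\big(1+c_0\epsilon\log^2\epsilon+O(\epsilon|\log\epsilon|)\big),
\]
and the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2} (i), (ii)}: Let $B_*(k)$ be the supremum of those $B$ for which a solution exists, and put $P_*=B_*/k^2$. We know that $\lambda^2\le B_*\le\lambda^2+k^2$.

Let $\Om$ be a solution for $(k,B)$. By Lemma \ref{lemsub} there is a solution for $(k',B')$ whenever $(k'^2-k^2)g[\Om]\ge B'-B$. Since $0<Q[\Om]\le g[\Om]\le1$, this holds if
\begin{equation}\label{mono}
 k'\ge k,\ \ B'\le B+(k'^2-k^2)Q[\Om],\qquad\text{or}\qquad k'\le k,\ \ B'\le B-(k^2-k'^2).
\end{equation}
So solutions exist for all $B<B_*(k)$, and $B_*$ is continuous and nondecreasing.

Let $k_0$ be the infimum of those $k$ for which there is a solution with $B=\lambda^2$. For $k=k_c$ and a fixed small $\epsilon$, Lemma \ref{lemlog} gives $\epsilon_->\epsilon$. This persists for slightly smaller $k$, and then $T_{k,\lambda^2}(\Om_\epsilon)\ge\Om_\epsilon$. By Lemma \ref{lemsub},
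\begin{equation}\label{k0kc}
 k_0<k_c.
\end{equation}

If $k'<k_c$, Lemma \ref{lemlog} gives $\epsilon_0>0$ such that
\begin{equation}\label{sup}
 \epsilon_+<\epsilon\qquad\text{for }0<\epsilon\le\epsilon_0,\ 0<k\le k'.
\end{equation}
For these $k$, no solution with $B=\lambda^2$ satisfies $\Om\le\Om_{\epsilon_0}$. Otherwise take the least $\epsilon>0$ with $\Om\le\Om_\epsilon$. Then $\Om\le T(\Om_\epsilon)\le\Om_{\epsilon_+}$, a contradiction.

Now take solutions $\Om_n$ for $(k_n,\lambda^2)$ with $k_n\to k_0$. If a subsequence tended to $0$ on $[0,1)$, Lemma \ref{lemM} would give $\Om_n\le\Om_{\epsilon_0}$ for large $n$ along it, which we have just excluded. By Lemma \ref{lemcpt} there is a solution for $(k_0,\lambda^2)$. In particular $k_0>0$, and then $k_0>\lambda$ by Theorem \ref{thm1}.

For $k<k_0$ there is no solution with $B\ge\lambda^2$, by (\ref{mono}). This is (i). For $k\ge k_0$ there is a solution with $B=\lambda^2$, and by Lemma \ref{lemcpt} also one with $B=B_*(k)$. By (\ref{mono}), $B_*$ is then strictly increasing on $[k_0,\infty)$. This is (ii). \qed

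\medskip

\noindent\emph{Proof of Theorem \ref{thm3} (ii), (iii)}: Let $\lambda^2<B<B_*(k)$. Lemma \ref{lemsub} (i), applied to a solution for $B_*(k)$, gives an open set of index $1$. The total index is $0$, so there is a second solution outside this set. This proves (ii).

The first claim of (iii) is (\ref{k0kc}). Let $k_0\le k<k_c$, and let $\Om_*$ be a solution for $(k,\lambda^2)$. By (\ref{sup}) we can fix $\epsilon$ such that $\epsilon_+<\epsilon$ and $\Om_\epsilon(\frac12)<\Om_*(\frac12)$. For $B'<\lambda^2$ close to $\lambda^2$, Lemma \ref{lemM} with $d=k^2g[\Om_\epsilon]+\lambda^2-B'$ gives $T_{k,B'}(\Om_\epsilon)\le\Om_\epsilon$.

Let $B'<B<\lambda^2$. For small $\delta$ the sets
\[
 \{-\delta<\Om<\Om_\epsilon+\delta\},\qquad\{\Om_*-\delta<\Om<1+\delta\}
\]
are disjoint, and each has index $1$ by Lemma \ref{lemsub}. The total index is $1$, so there is a third solution outside them. \qed

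\section{$Pk^2\le\lambda^2$: uniqueness}\label{sec5}

For $q\in\cU$ let $\Lambda(q):=\ell(\Phi)$, with $\ell$ and $\Phi$ given by (\ref{Phi}) for $\Om=\Theta(q)$.

\begin{lem}\label{lemcontr}
Let $\mathcal C\subset\cU$ be convex, with $\sup_{\mathcal C}\Lambda<1$. Then at most one solution has $q\in\mathcal C$. Such a solution is an isolated fixed point of index $1$.
\end{lem}
\begin{proof}
Given two such solutions, let $D=\int_0^12|\Om_1^2-\Om_2^2|(1+t)^{-2}dt$. By (\ref{Kbd}), $|q_1-q_2|W\le k^2Dx/\rho^2$. Along the segment from $q_1$ to $q_2$, formula (\ref{der}) bounds the derivative of $\Theta(q)$ by $D\Phi$. Hence $D\le D\sup_{\mathcal C}\Lambda$, and $D=0$.

By (\ref{lin}) we have $|L\varphi|\le\ell(|\varphi|)\Phi$, so $\ell(|L\varphi|)\le\Lambda(q)\,\ell(|\varphi|)$. Thus $I-\tau L$ is invertible for $0\le\tau\le1$, and the index is $1$.
\end{proof}

\begin{lem}\label{lemtail}
Let $\Om=\Theta(q)$, $\beta\ge1$ and $0\le x_*\le\bar x<1$. Suppose that $\Om'$ is nonincreasing and $1-\Om\le\Om'/\beta$ on $[x_*,1]$. Then $1-\Om\le e^{-\beta(x-x_*)}$ there, and
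\[
 \int_{x_*}^1\frac{x(1-\Om)^{3/2}}{\Om'\rho^2}\,dx\le C(\bar x)\,(x_*\beta^{-2}+\beta^{-3}).
\]
\end{lem}
\begin{proof}
The first bound is Gronwall's inequality. Let $x_1=(1+\bar x)/2$. On $[x_*,x_1]$ the integrand is at most $Cx\beta^{-1}e^{-\beta(x-x_*)/2}$. On $[x_1,1]$, concavity gives $1-\Om\le s\Om'$ and $1-\Om\le Cse^{-c\beta}$. So the integrand there is at most $Cs^{-1/2}e^{-c\beta/2}$.
\end{proof}

\begin{lem}\label{lemone}
(i) If $q\ge A\ge1$, then $\Om=\Theta(q)$ is concave and $1-\Om\le CA^{-1/3}\Om'$, with $C$ universal.

(ii) For each $c>0$, $\sup\{\Lambda(q)\mid q\ge ck^2\}\to0$ as $k\to\infty$.
\end{lem}
\begin{proof}
(i) We have $w'\ge0$ and $W\ge x/2$. Let $Y''=tY$, $Y(0)=1$, $Y'(0)=0$, and $\beta_0=(A/2)^{1/3}$. By comparison, $w(t)\ge w(y)Y(\beta_0(t-y))$ for $t\ge y$. Hence
\[
 \frac{1-\Om(y)}{\Om'(y)}=w(y)^2\int_y^1w^{-2}\le\frac1{\beta_0}\int_0^\infty Y^{-2}.
\]

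(ii) By (i), Lemma \ref{lemtail} applies with $x_*=0$ and $\beta$ a constant multiple of $k^{2/3}$. Together with (\ref{Gbd}) it gives $\Phi\le C(1-\Om)^{1/2}\le Ce^{-\beta x/2}$. So $\Lambda\le Ck^{-2/3}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm3} (i)}:

\textbf{Case 1}: $P\le0$. Let $\Om_1,\Om_2$ be solutions. The potentials $V_i=q_iW$ are nonnegative and nondecreasing, so both $\Om_i$ are concave. Suppose that $\sigma:=\sup\Om_2/\Om_1>1$. Since $B\le0$,
\[
 V_2(x)\le\sigma^2V_1(x)\le\sigma^2V_1(\sigma x),\qquad 0\le x<1/\sigma.
\]
The right hand side is the potential of $w_1(\sigma x)$. By Lemma \ref{lemode} (ii) and concavity,
\[
 \Om_2(x)\le\Om_2(1/\sigma)\,\Om_1(\sigma x)\le\sigma\,\Om_2(1/\sigma)\,\Om_1(x),\qquad x\le1/\sigma.
\]
For $x\ge1/\sigma$, concavity gives $\Om_2/\Om_1\le\Om_2/x\le\sigma\Om_2(1/\sigma)$. Thus $\sigma\le\sigma\Om_2(1/\sigma)<\sigma$, a contradiction. So $\Om_2\le\Om_1$, and by symmetry they are equal.

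\textbf{Case 2}: $k$ is small. By Theorem \ref{thm2} (i) we may assume $B<\lambda^2$. Let $q\ge-B$, $\Om=\Theta(q)$ and $\epsilon=\Om_z(0)$. The function $h$ in (\ref{heq}) is increasing and convex. Hence $\Om\le\min(1,\epsilon z)$, and
\[
 Q[\Om]\le2\int_0^\infty\Om^2v^2\,dz\le C\epsilon.
\]
Convexity also gives $h_z\int_z^\infty h^{-2}\le1/h$, which says that $(1-\Om)h$ is nonincreasing. Therefore $(1-\Om)^2/\Om'\le v^2/\epsilon$. By (\ref{Gbd}),
\[
 \Lambda(q)\le\frac{2k^2Q[\Om]}{\epsilon}\int_0^1\frac{xv^2}{\rho^2}\,dx\le Ck^2,
\]
with $C$ universal. Now apply Lemma \ref{lemcontr}.

\textbf{Case 3}: $k$ is large and $B\le\lambda^2$. Let $\Om$ be a solution and $Q=Q[\Om]>0$. Then $q\ge d-\lambda^2$ for the constant $d=\min(k^2Q,d_0)$, where $d_0$ is small and universal. Lemma \ref{lemM} gives $\Om\ge\Om_{cd}$. For small $\epsilon$ we have $\Om_\epsilon\ge\frac12$ on an interval of length $c\epsilon$. Hence
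\[
 Q\ge c\min(k^2Q,d_0).
\]
For large $k$ this forces $Q\ge cd_0$, and then $q\ge k^2Q-\lambda^2\ge ck^2$. Uniqueness follows from Lemmas \ref{lemone} and \ref{lemcontr}. \qed

\section{$0<P<1$ and $k$ large}\label{sec6}

\noindent\emph{Proof of Theorem \ref{thm2} (iii)}: Suppose $1-P\ge C_1k^{-1/2}$. Let $A=(1-P)k^2/2$ and $\Om_0=\Theta(A)$. If $C_1$ is large, Lemma \ref{lemone} gives
\[
 1-g[\Om_0]\le1-Q[\Om_0]\le4\int_0^1(1-\Om_0)\le CA^{-1/3}\le\frac{1-P}2.
\]
Then $k^2g[\Om_0]-B\ge A$, so $T(\Om_0)\ge\Om_0$ and a solution exists.

For the other bound let $\delta=C_2k^{-1/2}\le1/2$, and suppose that there is a solution with $(1-P)k^2\le\delta^{-3}$. Then $qW\le2\delta^{-2}$ on $[0,\delta]$, so $w'/w\le\sqrt2/\delta$ there. Hence $\Om'(x+\delta/2)\ge e^{-\sqrt2}\,\Om'(x)$ for $x\le\delta/2$, and $\Om(\delta/2)\le1-c$. For $x\le\delta/4$ we get
\[
 1-g[\Om](x)\ge\int_{\delta/4}^{\delta/2}\frac{2(1-\Om^2)}{(1+t)^2}\,dt\ge c\delta.
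\]
Thus $q\le\delta^{-3}(1-cC_2^4)$ on $[0,\delta/4]$, with $c$ universal. If $C_2$ is large, Sturm's theorem gives a zero of $w$ in $[\delta/8,\delta/4]$, a contradiction. So $1-P_*(k)\ge C_2^{-3}k^{-1/2}$. \qed

\medskip

For the rest of the section $P\in(0,1)$ is fixed, and constants may depend on it. For any solution, $q=k^2(g[\Om]-P)$ is strictly increasing. So $w$ is first concave and then convex, and there is $x_k\in[0,1]$ such that
\[
 w'<0\ \text{ in }(0,x_k),\qquad w'>0\ \text{ in }(x_k,1).
\]
Accordingly $\Om$ is convex on $[0,x_k]$ and concave on $[x_k,1]$. We say that a solution is of the \emph{first kind} if $Q[\Om]>(1+P)/2$, and of the \emph{second kind} otherwise.

\begin{lem}\label{lemlim}
As $k\to\infty$, solutions of the first kind behave as in Theorem \ref{thm4} (i), and solutions of the second kind as in Theorem \ref{thm4} (ii). For the second kind and large $k$ we also have
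\begin{equation}\label{exp}
 \Om'(t)\le4\Om'(y)e^{-ck|t-y|}\quad\text{if $y\ge\tfrac23x_0$ lies between $t$ and $x_k$,}
\end{equation}
and
\begin{equation}\label{exp2}
 \Om'(x)\le Cke^{-ck|x-x_k|},\qquad 0\le x\le1.
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the limit of $\Om$.} Take any sequence of solutions with $k\to\infty$. After passing to a subsequence, $x_k\to x_*$, $\Om\to\Om_\infty$ pointwise, and $g[\Om]\to g_\infty:=g[\Om_\infty]$ locally uniformly on $[0,1)$.

If $g_\infty(0)<P$, then $q\le-ck^2$ on a fixed interval and $w$ has a zero, which is impossible. If $g_\infty(0)>P$, then $q\ge ck^2$. In that case $x_k=0$, and $\Om_\infty=g_\infty=1$ on $(0,1)$ by Lemma \ref{lemone}. This covers the first kind, and it shows that $g_\infty(0)=P$ for the second kind.

Consider the second kind. Suppose $\Om_\infty$ were constant on $(0,1)$. By convexity the constant would be $0$ if $x_*>0$, and by concavity it would be $1$ if $x_*<1$. Both contradict $g_\infty(0)=P$. So $g_\infty>P$ on $(0,1)$, and $qW\ge c_\delta k^2$ on $[\delta,1)$ for each $\delta>0$.

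For $0<a<b<x_*$ it follows that $\Om'(a)/\Om'(b)=w(b)^2/w(a)^2\to0$. Since $\Om'(b)\le1/(x_k-b)$, we get $\Om(a)\le\Om'(a)\to0$. In the same way $\Om\to1$ on $(x_*,1]$. By (\ref{step}), $P=(1-x_*)/(1+x_*)$, that is, $x_*=x_0$. Again by (\ref{step}), $qW/k^2\to G_\infty/\rho^2$ locally uniformly, where
\[
 G_\infty=Px^2\quad(x\le x_0),\qquad G_\infty=(1-P)xs-\frac{(1-P)^2}{4P}s^2\quad(x\ge x_0).
\]
For the first kind the same holds with $G_\infty=(1-P)xs$.

\emph{Step 2: the limit of $U$.} Let $y_k\to y\in(0,1)$. The functions $w(y_k+\xi/k)/w(y_k)$ are positive on intervals which exhaust $\mathbb R$, so their derivatives at $\xi=0$ are bounded. A subsequence converges in $C^1_{loc}$ to a positive function
\[
 A_+e^{\alpha(y)\xi}+A_-e^{-\alpha(y)\xi},\qquad \alpha(y)=\sqrt{G_\infty(y)}/\rho(y),\quad A_\pm\ge0.
\]
For the first kind, and for the second kind with $y>x_0$, the limit is nondecreasing, so $A_-=0$. For the second kind with $y<x_0$ we get $A_+=0$. Since $U=\gamma\rho w'/(kw)$, this gives the stated limits $\pm\gamma\sqrt{G_\infty}$. For $y_k=x_k$ the limit is $\cosh\alpha\xi$, because $\alpha(x_0)=\alpha$. This gives the second half of (\ref{layer}).

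\emph{Step 3: the layer.} Let $t\ge x_0/2$, and let $y$ lie between $t$ and $x_k$. Comparison gives $w(t)\ge w(y)\cosh ck(t-y)$, which implies (\ref{exp}) for such $t$. For $t<x_0/2$ use $\Om'(t)\le\Om'(x_0/2)$ and $y-x_0/2\ge(y-t)/4$.

By (\ref{exp}) with $y=x_k$, dominated convergence applies to $\int_0^1\Om'=1$. It gives $\Om'(x_k)/k\to\alpha/2$. This proves (\ref{exp2}) and the first half of (\ref{layer}).
\end{proof}

\begin{lem}\label{lemtwo}
For large $k$, every solution of the second kind is an isolated fixed point of index $-1$.
\end{lem}
\begin{proof}
We show that the rank one term in (\ref{lin}) dominates. Put
\[
 \omega:=\Om(1-\Om)^{1/2},\qquad \|\varphi\|:=\sup_{(0,1)}\frac{|\varphi|}\omega,\qquad
 J:=\frac{(1-\Om)^{3/2}}{\Om'\rho^2}.
\]
By (\ref{exp2}), $\ell(\omega)\le C/k$. By (\ref{exp}), Lemma \ref{lemtail} applies with $x_*=x_k$ and $\beta=ck$. Hence
\begin{equation}\label{J}
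 \int_{x_k}^1J\le Ck^{-2}.
\end{equation}

\emph{Step 1: $S$ is small.} By (\ref{Kbd}) and (\ref{Gbd}), $\|S\varphi\|<\infty$ for every $\varphi\in C[0,1]$, and
\[
 \|S\varphi\|\le8k^2\|\varphi\|\int_0^1J(y)\int_0^y\Om\omega\,dt\,dy.
\]
We split the outer integral into three parts, in which the inner integral is bounded as follows.
\begin{itemize}
\item For $y\ge x_k$ it is at most $C/k$. By (\ref{J}) this part is $O(k^{-3})$.
\item For $\frac23x_0\le y\le x_k$, (\ref{exp}) gives $\Om(t)\le Ck^{-1}\Om'(y)e^{-ck(y-t)}$ when $t\le y$. So it is at most $Ck^{-3}\Om'(y)^2$. Since $J\le C/\Om'$ here, this part is $O(k^{-3})$.
\item For $y\le\frac23x_0$ it is at most $\Om'(y)^2$. By (\ref{exp2}) this part is exponentially small.
\end{itemize}
Hence
\begin{equation}\label{S}
 \|S\varphi\|\le Ck^{-1}\|\varphi\|.
\end{equation}

\emph{Step 2: $\ell(\Phi)$ is large.} Let
\[
 E:=k^2\int_0^{x_k}\frac{y(1-\Om)}{\Om'\rho^2}\,dy.
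\]
Integrating only over $[x_0/4,x_0/2]$ and using (\ref{exp2}), we find $E\ge e^{ck}$ for large $k$. By (\ref{Gbd}) and (\ref{J}), $\|\Phi\|\le2E+C\le3E$, and $\Phi\ge E\,\Om(1-\Om)$ on $[x_k,1]$. By (\ref{layer}),
\begin{equation}\label{lPhi}
 \ell(\Phi)\ge E\int_{x_k}^1\Om^2(1-\Om)\ge cE/k>1.
\end{equation}

\emph{Step 3: the index.} Let $0\le\tau\le1$, and suppose that $0\ne\varphi\in C[0,1]$ satisfies
\[
 \varphi=\ell(\varphi)\Phi-\tau S\varphi.
\]
Then $\|\varphi\|<\infty$, and $\ell(\varphi)\ne0$ by (\ref{S}). Normalize $\ell(\varphi)=1$. Then $\|\varphi\|\le2\|\Phi\|\le6E$, and
\[
 1=\ell(\Phi)-\tau\ell(S\varphi)\ge\frac{cE}k-\frac{CE}{k^2}.
\]
This is false for large $k$. So $I-L$ is invertible, and it is homotopic through invertible compact perturbations of the identity to $I-\ell(\cdot)\Phi$. The only nonzero eigenvalue of $\ell(\cdot)\Phi$ is $\ell(\Phi)$. It is simple, and it exceeds $1$ by (\ref{lPhi}). The index is therefore $-1$.
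\end{proof}

\noindent\emph{Proof of Theorem \ref{thm4}}: For large $k$ we have $\lambda^2/k^2<P<P_*(k)$, by Theorem \ref{thm2} (iii). So solutions exist, and their total index is $0$ by (\ref{index}).

A solution of the first kind has $q\ge(1-P)k^2/2$. By Lemmas \ref{lemone} and \ref{lemcontr} there is at most one, and it has index $1$. By Lemma \ref{lemtwo} every other solution has index $-1$. Hence there is exactly one solution of each kind. Their behavior is given by Lemma \ref{lemlim}. \qed

\section{Appendix}

\begin{lem}\label{lemapp}
Let $0<x<1$, $s=1-x$ and $\sigma\ge0$. Then
\[
 \Big(\frac{1-s(1-6s)_+}x+\frac{2\sigma}{3x(2-x^3)}\Big)^2\Big(1+(1+2x^3)\sigma+\frac59s\sigma^2\Big)>(1+\sigma)^3.
\]
\end{lem}
\begin{proof}
Put
\[
 a=\frac{1-s(1-6s)_+}x>1,\qquad b=1+2x^3,\qquad \delta=\frac59s,\qquad n=\min(1,6s).
\]
The function $f=\frac32x(2-x^3)$ is concave, with maximum $\frac94\,2^{-1/3}<\frac95$. Its tangent at $x=0.85$ gives $f\le1.665+0.685s\le\frac53(1+\frac5{12}s)$. So $1/f\ge e$, where
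\[
 e:=\tfrac59\ \text{ if }s\ge\tfrac16,\qquad e:=\tfrac35-\tfrac14s\ge\tfrac59\ \text{ if }s<\tfrac16.
\]
Write $(a+e\sigma)^2(1+b\sigma+\delta\sigma^2)-(1+\sigma)^3=\sum_{i=0}^4a_i\sigma^i$. Then $a_0=a^2-1>0$, $a_4=\delta e^2\ge0.0285\,n$, and
\[
 a_1=2ea+ba^2-3,\qquad a_2=e^2+2eab+\delta a^2-3,\qquad a_3=e^2b+2ea\delta-1.
\]
We claim that
\begin{equation}\label{coef}
 a_1\ge1.1\,n,\qquad a_2\ge0.27\,n,\qquad a_3\ge-0.24\,n.
\end{equation}
This suffices. Indeed, the tangents of $1/\sigma$ and $1/\sigma^2$ at $\sigma=5$ give
\[
 0.0285\,\sigma+\frac{0.27}\sigma+\frac{1.1}{\sigma^2}\ge0.24,\qquad\sigma>0.
\]

\textbf{Case 1}: $s\ge1/6$. Here $a=1/x$ and $n=1$. Since $b\ge3x^2$, we have $a_1\ge10/9$. The tangents of $1/x$ and $1/x^2$ at $x=3/4$ give
\[
 4x^2+\frac1x+\frac1{x^2}\ge4x^2-\frac{176}{27}x+8\ge5.34.
\]
Hence
\[
 a_2=\frac{25}{81}+\frac59\Big(4x^2+\frac1x+\frac1{x^2}\Big)-3\ge0.27.
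\]
Finally $x^3+1/x\ge4\cdot3^{-3/4}>7/4$, so
\[
 a_3=\frac{25}{81}\Big(2x^3+\frac2x-1\Big)-1\ge-0.24.
\]

\textbf{Case 2}: $s<1/6$. Here $a=1+6s^2/x$ and $n=6s$. We have
\[
 b\ge3-6s+5.6s^2,\qquad b/x\ge2.58,\qquad e^2\ge0.36-0.3s.
\]
Thus $ab\ge3-6s+21s^2\ge2.57$. It follows that
\begin{align*}
 a_1&\ge(1+6s^2)(1.11+2.57)-3\ge0.68+22s^2\ge6.6s,\\
 a_2&\ge e^2+5.14e+\delta-3\ge0.444-1.03s\ge0.27,\\
 a_3&\ge(0.36-0.3s)(3-6s+5.6s^2)+0.61s-1\ge0.08-2.45s+3.5s^2\ge-1.44s.
\end{align*}
In the first and third lines the last step holds because the relevant quadratic has negative discriminant. This proves (\ref{coef}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976), 620--709.
\bibitem{BDSS} P. B\v{e}l\'{\i}k, D. P. Dokken, K. Scholz and M. M. Shvartsman, Fractal powers in Serrin's swirling vortex solutions, arXiv:1204.0835.
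\bibitem{G} M. A. Goldshtik, A paradoxical solution of the Navier-Stokes equations, J. Appl. Math. Mech. 24 (1960), 913--929.
\bibitem{GS} M. A. Goldshtik and V. N. Shtern, Collapse in conical viscous flows, J. Fluid Mech. 218 (1990), 483--508.
\bibitem{GD} A. Granas and J. Dugundji, Fixed Point Theory, Springer, New York, 2003.
\bibitem{KMT} T. Katsaounis, I. Mousikou and A. E. Tzavaras, Axisymmetric flows with swirl for Euler and Navier-Stokes equations, arXiv:2311.10575.
\bibitem{LLY} L. Li, Y. Y. Li and X. Yan, Vanishing viscosity limit for homogeneous axisymmetric no-swirl solutions of stationary Navier-Stokes equations, J. Funct. Anal. 277 (2019), 3599--3652.
\bibitem{LY} L. Li and X. Yan, Recent research on $(-1)$-homogeneous solutions of stationary Navier-Stokes equations, arXiv:2509.07243.
\bibitem{S} J. Serrin, The swirling vortex, Philos. Trans. Roy. Soc. London Ser. A 271 (1972), 325--360.
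\bibitem{SH} V. Shtern and F. Hussain, Collapse, symmetry breaking, and hysteresis in swirling flows, Annu. Rev. Fluid Mech. 31 (1999), 537--566.
\bibitem{So} C. Sozou, On solutions relating to conical vortices over a plane wall, J. Fluid Mech. 244 (1992), 633--644.
\bibitem{WXZ} Y. Wang, C. Xie and S. Zhang, Self-similar stationary Navier-Stokes flows in a half-space with arbitrarily large swirl forcing, arXiv:2608.25432.
\end{thebibliography}

\end{document}
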